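\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Deck}{Deck}

\title{Counting minimal Lagrangians with Crofton's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowe, Marques and Neves found the asymptotic number of Lagrangian surface subgroups of given genus and bounded area in a product of two nonpositively curved surfaces. They reduce the problem to a count of mapping classes, using minimal surfaces, harmonic maps and quadratic differentials. We prove their theorem in full without these tools, using Crofton's formula and the thinness of triangles instead.
\end{abstract}

\maketitle

\section{Introduction}

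Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $\Gamma=\pi_1\Sigma$. Suppose that $H<\Gamma\times\Gamma$ is isomorphic to $\pi_1S$, where $S$ is a closed oriented surface of genus $k\ge 2$. Then $H$ determines a homotopy class of maps $\iota=(\iota_1,\iota_2):S\to\Sigma\times\Sigma$, up to reparametrization. We call $H$ \emph{Lagrangian} if $\deg\iota_1=\deg\iota_2$. Equivalently, $\int_S\iota^*(\omega_1-\omega_2)=0$ for area forms $\omega_1,\omega_2$ of equal total area on the two factors. Let $\mathcal L^*(k)$ be the set of conjugacy classes of these subgroups. Given a metric $\sigma\oplus\rho$ on $\Sigma\times\Sigma$, let $\area(H)$ be the infimum of the areas of immersions in the homotopy class.

For a nonpositively curved metric $\tau$ on $S$, the \emph{Mirzakhani function} $B(\tau)$ is the Thurston measure of the set of measured laminations of $\tau$-length at most $1$. Its Weil--Petersson integral over the moduli space of genus $k$ is denoted by $b_k$. The normalizations are those of \cite{RS}. Let $\mathcal C_n$ be the finite set of isomorphism classes of connected degree $n$ covers of $\Sigma$.

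\begin{theorem}[Lowe--Marques--Neves {\cite[Theorem 1.4]{LMN}}]\label{main}
Let $\sigma,\rho$ be smooth nonpositively curved metrics on $\Sigma$, and let $k\ge2$. If $g-1$ does not divide $k-1$, then $\mathcal L^*(k)$ is empty. If $k-1=n(g-1)$, then
\[
\lim_{A\to\infty}\frac{\#\{[H]\in\mathcal L^*(k):\area(H)\le A\}}{A^{6k-6}}
=\sum_{p_1,p_2\in\mathcal C_n}\frac{B(p_1^*\sigma)\,B(p_2^*\rho)}{|\Deck p_1|\,|\Deck p_2|\,b_k}.
\]
In particular, for $k=g$ the limit is $B(\sigma)B(\rho)/b_g$.
\end{theorem}

Suppose that $\sigma$ and $\rho$ are hyperbolic. By Schoen \cite{Sch} and Lee \cite{Lee}, each class in $\mathcal L^*(k)$ then contains exactly one minimal Lagrangian immersion up to reparametrization, and this immersion has least area. So the same formula counts $\pi_1$-injective minimal Lagrangians of genus $k$, which is \cite[Corollary 1.5]{LMN}. The results of Schoen and Lee play no part in our proof of Theorem \ref{main}.

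\subsection*{The previous proof}
To our knowledge, the only earlier proof is the one in \cite{LMN}. It starts from the following theorem of Rafi and Souto, who extended work of Mirzakhani \cite{Mir}. Let $\tau_1,\tau_2$ be negatively curved metrics on $S$, write $\lambda_\tau$ for the Liouville current of $\tau$, and write $i$ for Bonahon's intersection number. Then
\begin{equation}\label{RS}
\#\{\phi\in\Map(S): i(\lambda_{\tau_1},\lambda_{\phi^*\tau_2})\le A\}\sim\frac{B(\tau_1)B(\tau_2)}{b_k}\,A^{6k-6}.
\end{equation}
This is the Main Theorem of \cite{RS} for the current $\lambda_{\tau_2}$ and the function $i(\lambda_{\tau_1},\cdot)$.

Formula \eqref{RS} says nothing about areas. The work in \cite{LMN} is to show that least area and intersection number differ by a bounded amount, and that classes with extra symmetry are negligible. It uses:
\begin{itemize}
\item the Schoen--Yau existence theorem for least area surfaces;
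\item the Schoen--Yau theorem on univalence of harmonic maps;
\item estimates of Minsky and Wolf for Hopf differentials;
\item the correspondence between measured foliations and laminations, and the expression of the norm of a quadratic differential as an intersection number;
\item the Croke--Fathi inequality \cite{CF};
\item Markovi\'c's uniqueness theorem for minimal diffeomorphisms.
\end{itemize}

\subsection*{What is new}
We keep the idea from \cite{LMN} of comparing area with intersection number, but use nothing on this list. Three direct arguments replace it.
\begin{enumerate}
\item \emph{Lower bound.} In the universal cover, every surface in the class meets every product of two crossing geodesics. Integrating over these products bounds its area from below.
\item \emph{Upper bound.} We build an explicit surface of almost least area. It has four ruled pieces over each triangle of a fixed triangulation of $\Sigma$.
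\item \emph{Symmetry.} If a subgroup has extra symmetry, its normalizer is a Lagrangian subgroup of smaller genus, and there are few of those.
\end{enumerate}
Our additive error is less precise than that of \cite[Proposition 4.2]{LMN}, and we obtain it in negative curvature. This loses nothing in Theorem \ref{main}, which passes to nonpositive curvature by continuity.

As in \cite{LMN}, we quote \eqref{RS}, the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, and Kneser's theorem (\cite{Kn}; see \cite[Theorem 3.6]{BIW}). The last says that a map $S\to\Sigma$ of degree $n>0$ with $\chi(S)=n\chi(\Sigma)$ is homotopic to a covering. Everything else we use is textbook geometry and topology.

Some ideas come from elsewhere. The pseudo-distance in Section \ref{upper} extends the one that Burger, Iozzi, Parreau and Pozzetti attach to a current \cite{BIPP}. Our filling of triangles follows the usual tripod picture of a thin triangle \cite[III.H.1]{BH}. In constant curvature, Bonsante, Seppi and Tamburelli \cite{BST} used earthquakes to build competitors for the related $L^1$-energy.

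\section{Subgroups and intersection numbers}

A \emph{graph subgroup of degree $n$} is the graph of an orientation-preserving isomorphism $\phi:\Gamma_1\to\Gamma_2$ between subgroups of index $n$ in $\Gamma$. The first lemma is proved essentially as in \cite{LMN}.

\begin{lemma}\label{graphs}
The Lagrangian subgroups of genus $k\ge2$ are exactly the graph subgroups whose degree $n$ satisfies $k-1=n(g-1)$.
\end{lemma}

\begin{proof}
Let $H$ be Lagrangian. The kernels of its two projections to $\Gamma$ commute and intersect trivially. Since $H$ is torsion-free and contains no $\mathbb Z^2$, one projection is injective, say the first. Its image is not free, so it has some finite index $n$. Hence $k-1=n(g-1)$, and we may orient $S$ so that $\deg\iota_1=n$. Then $\deg\iota_2=n$, so $\iota_2$ is homotopic to a covering by Kneser's theorem. Thus $H$ is a graph subgroup. Conversely, for a graph subgroup both $\iota_1$ and $\iota_2$ have degree $n$.
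\end{proof}

This proves the first assertion of Theorem \ref{main}. \emph{Until the last step of the proof, $\sigma$ and $\rho$ have negative curvature.}

Let $X$ and $Y$ be the universal covers of $(\Sigma,\sigma)$ and $(\Sigma,\rho)$. A graph subgroup $H$ acts freely, properly and cocompactly on each of them. This identifies both circles at infinity with $\partial H$. Let $G$ be the space of unordered pairs of distinct points of $\partial H$. Each $\gamma\in G$ determines a geodesic $\gamma_X\subset X$ and a geodesic $\gamma_Y\subset Y$. We say that $\gamma$ and $\eta$ \emph{cross} if their endpoints are linked. In either plane, two distinct geodesics meet exactly when they cross.

The \emph{Liouville measure} $\lambda_\sigma$ is a smooth measure on the space of geodesics of $X$; see \cite{Bon,Otal}. Its pullback to the bundle of tangent lines of $X$ is
\begin{equation}\label{liouville}
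\tfrac12\,|\xi_\alpha\wedge d\alpha|.
\end{equation}
Here $\xi_\alpha$ is a unit covector vanishing on the line $\alpha$, and $d\alpha$ denotes the connection form, which measures angle on each fibre. For every tangent vector $w$,
\begin{equation}\label{average}
\tfrac12\int_0^\pi|\xi_\alpha(w)|\,d\alpha=|w|.
\end{equation}
This gives \emph{Crofton's formula}: the measure of the geodesics crossing a geodesic segment is the length of the segment. The same holds for $\lambda_\rho$ on $Y$.

We regard $\lambda_\sigma$ and $\lambda_\rho$ as $H$-invariant measures on $G$, and set
\[
I(H)=(\lambda_\sigma\times\lambda_\rho)\bigl(\{(\gamma,\eta):\gamma\text{ crosses }\eta\}/H\bigr).
\]
This depends only on the conjugacy class of $H$. Let $p_j:S_j\to\Sigma$ be the cover corresponding to $\Gamma_j$, and realize $\phi$ by a diffeomorphism $S_1\to S_2$. By the definition of the intersection number \cite{Bon},
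\begin{equation}\label{Ii}
I(H)=i(\lambda_{p_1^*\sigma},\lambda_{\phi^*p_2^*\rho}).
\end{equation}
The next two sections prove the following estimate.

\begin{proposition}\label{estimate}
There is a constant $C=C(\sigma,\rho)$ such that every graph subgroup $H$ of degree $n$ satisfies
\[
I(H)\le\area(H)\le I(H)+Cn.
\]
\end{proposition}

\section{The lower bound}

Take any immersion of $S$ in the class of $H$, and lift it to an $H$-equivariant map $(u,v):\widetilde S\to X\times Y$.

\emph{If $\gamma$ crosses $\eta$, then the image of $(u,v)$ meets $\gamma_X\times\eta_Y$.} Indeed, $u$ and $v$ are equivariant quasi-isometries. They therefore extend continuously to the closed disc $\widetilde S\cup\partial H$ by the identity on $\partial H$. Choose a continuous function $F_1$ on $X\cup\partial H$ that vanishes exactly on the closure of $\gamma_X$ and has opposite signs on its two sides. Choose $F_2$ similarly for $\eta_Y$. Because the endpoints are linked, the map $(F_1\circ u,F_2\circ v)$ sends $\partial H$ once around the origin of $\mathbb R^2$. So it has a zero in $\widetilde S$, as claimed.

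Let $E$ be the $4$-manifold of triples $(z,\alpha,\beta)$, where $z\in\widetilde S$ and $\alpha,\beta$ are tangent lines at $u(z),v(z)$. Let $\Psi$ send such a triple to the pair of geodesics tangent to $\alpha$ and $\beta$. We have just shown that the image of $\Psi$ contains every crossing pair. Since $\Psi$ is equivariant, the area formula and \eqref{liouville} give
\[
I(H)\le\int_{E/H}\Psi^*(\lambda_\sigma\times\lambda_\rho)
=\int_S\ \frac14\int_0^\pi\!\!\int_0^\pi|u^*\xi_\alpha\wedge v^*\xi_\beta|\,d\alpha\,d\beta.
\]
Let $e_1,e_2$ be an orthonormal basis for the induced metric at $z$. Put $u_j=du(e_j)$ and $v_j=dv(e_j)$, so that $|u_j|^2+|v_j|^2=1$. By \eqref{average} and Cauchy--Schwarz, the density being integrated over $S$ is
\[
\frac14\int_0^\pi\!\!\int_0^\pi|\xi_\alpha(u_1)\xi_\beta(v_2)-\xi_\alpha(u_2)\xi_\beta(v_1)|\,d\alpha\,d\beta
\le|u_1||v_2|+|v_1||u_2|\le1.
\]
So the immersion has area at least $I(H)$. \qed

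\section{The upper bound}\label{upper}

We construct an $H$-equivariant Lipschitz map $f:X\to Y$ whose graph has area at most $I(H)+Cn$ modulo $H$. This suffices. A Lipschitz map can be smoothed with an arbitrarily small change in area, and immersions are $C^1$-dense among smooth maps from a closed surface to a $4$-manifold.

Rescaling both metrics by a constant multiplies $I(H)$ and $\area(H)$ by the same factor. So we may assume that $Y$ has curvature at most $-1$. All triangles below are geodesic and nondegenerate. For a triangle $y_0y_1y_2$ in $Y$, define $r_0,r_1,r_2>0$ by $d(y_i,y_j)=r_i+r_j$ for $i\neq j$. We need two standard facts.

\begin{lemma}\label{thin}
\textup{(a)} For $0\le t\le r_j$, the points at distance $t$ from $y_j$ on the two sides through $y_j$ are at most $e^{t-r_j}$ apart.

\textup{(b)} If the angle at $y_0$ is right, then the opposite side passes within distance $2$ of $y_0$.
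\end{lemma}

\begin{proof}
Take $j=0$. Let $\theta$ be the angle at $y_0$ in the comparison triangle in $\mathbb H^2$. The half-angle formula gives
\[
\sin^2\frac\theta2=\frac{\sinh r_1\,\sinh r_2}{\sinh(r_0+r_1)\sinh(r_0+r_2)}\le e^{-2r_0}.
\]
The distance $\delta$ between the two comparison points satisfies
\[
\delta\le2\sinh(\delta/2)=2\sinh t\,\sin(\theta/2)\le e^{t-r_0},
\]
which proves (a). In (b) we have $\theta\ge\pi/2$, so $r_0<1$. The point of $[y_0,y_1]$ at distance $r_0$ from $y_0$ is within $1$ of $[y_1,y_2]$, by (a) at $y_1$.
\end{proof}

Fix a simplicial triangulation of $(\Sigma,\sigma)$ by $N$ geodesic triangles of perimeter at most $P$. Lift it to $X$, and let $K$ be its $1$-skeleton. These choices do not depend on $H$.

\subsection*{Step 1: the edges}
For $\eta\in G$, label the two complementary arcs of $\partial H$ by $+1$ and $-1$. This labels the sides of both $\eta_X$ and $\eta_Y$. For $z$ in the disjoint union $X\sqcup Y$, let $s_\eta(z)$ be the label of the side containing $z$, or $0$ if $z$ lies on the geodesic. Define
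\[
D(z,z')=\frac12\int_G|s_\eta(z)-s_\eta(z')|\,d\lambda_\rho(\eta).
\]
This is independent of the labelling, is $H$-invariant, and satisfies the triangle inequality. By Crofton's formula, its restriction to $Y$ is the distance $d$ of $Y$.

\begin{lemma}\label{edges}
There is an $H$-equivariant map $f:K\to Y$ that sends the sides of each triangle diffeomorphically onto the sides of a triangle, and satisfies
\[
d(f(x),f(x'))\le D(x,x')+c\qquad\text{for all }x,x'\in K.
\]
The constant $c$ depends only on $\rho$.
\end{lemma}

\begin{proof}
By cocompactness, the $\lambda_\rho$-measure of the geodesics meeting a closed ball of radius $2$ in $Y$ is at most some $c_0=c_0(\rho)$. We first construct, for each $\gamma\in G$, a homeomorphism $h_\gamma:\gamma_X\to\gamma_Y$ with
\begin{equation}\label{h}
D(x,h_\gamma(x))\le c_0.
\end{equation}

Given $y\in\gamma_Y$, let $\nu_Y$ be the perpendicular to $\gamma_Y$ at $y$, and let $x=\nu_X\cap\gamma_X$. The map $y\mapsto x$ is continuous. It is injective because distinct perpendiculars do not cross. It is proper because $\nu$ leaves every compact subset of $G$ as $y\to\infty$. So it is a homeomorphism, and we let $h_\gamma$ be its inverse.

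If $\eta_Y$ misses $\gamma_Y$, then $\gamma$ lies on one side of $\eta$, the same side in both planes. Hence $s_\eta(x)=s_\eta(y)$. The same holds if $\eta_Y$ misses $\nu_Y$. If $\eta_Y$ meets both, it passes within $2$ of $y$ by Lemma \ref{thin}(b). This proves \eqref{h}.

For one vertex $x$ in each $H$-orbit, choose $f(x)\in Y$ with $D(x,f(x))<c_0+1$, and extend equivariantly. By \eqref{h} there is a nonempty open set of choices. We choose generically, so that no image triangle is degenerate.

Now take one edge $e=[x_0,x_1]\subset\gamma_X$ in each orbit. Corresponding endpoints of the segments $h_\gamma(e)$ and $[f(x_0),f(x_1)]$ are at most $2c_0+1$ apart. By convexity of distance, the affine map $L$ between these segments moves every point by at most $2c_0+1$. Let $f|_e$ be a diffeomorphism onto $[f(x_0),f(x_1)]$ that agrees with $L\circ h_\gamma$ at the endpoints and is everywhere within $1$ of it. Extend equivariantly. Then $D(x,f(x))\le3c_0+2$ on $K$, and the triangle inequality gives the lemma with $c=6c_0+4$.
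\end{proof}

\subsection*{Step 2: the triangles}
Given a triangle $\Delta\subset X$, let $G_\Delta$ be the set of geodesics meeting its interior. For $\gamma\in G_\Delta$, write $\gamma_X\cap\Delta=[x_\gamma,x'_\gamma]$.

\begin{lemma}\label{fill}
The map $f$ has a Lipschitz extension over each triangle $\Delta$ of the triangulation, whose graph has area at most
\[
\int_{G_\Delta}d\bigl(f(x_\gamma),f(x'_\gamma)\bigr)\,d\lambda_\sigma(\gamma)+4(P+1)^2.
\]
\end{lemma}

\begin{proof}
Let $z(t),w(t)$ be smooth paths in $X\times Y$. The ruled surface swept out by the segments $[z(t),w(t)]$ has area at most
\begin{equation}\label{ruled}
\int d(z(t),w(t))\,\max\{|\dot z(t)|,|\dot w(t)|\}\,dt,
\end{equation}
because the norm of a Jacobi field is convex in nonpositive curvature.

\emph{The three corners.} Let $y_0y_1y_2$ be the image triangle, and fix $j$. For $0\le t\le r_j$, let $a_t,b_t\in\partial\Delta$ be the preimages under $f$ of the two points in Lemma \ref{thin}(a). The chords $[a_t,b_t]$ sweep out a corner of $\Delta$. Write $\ell_j(t)\le P$ for their lengths. Extend $f$ by mapping each chord affinely onto $[f(a_t),f(b_t)]$. The graph over this corner is a ruled surface. Since $\int(|\dot a_t|+|\dot b_t|)\,dt\le P$, formula \eqref{ruled} bounds its area by
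\[
\int_0^{r_j}\bigl(\ell_j(t)+e^{t-r_j}\bigr)\bigl(1+|\dot a_t|+|\dot b_t|\bigr)\,dt
\le\int_0^{r_j}\ell_j(t)\,dt+1+(P+1)P.
\]

\emph{The centre.} The final chords of the three corners bound a central triangle of $\Delta$. Their graphs form a triangle in $X\times Y$ with sides of length at most $P+1$. Fill it by the geodesic cone from one vertex, which has area at most $(P+1)^2$ by \eqref{ruled}.

The extension is smooth on each of the four pieces except for a conical singularity at one vertex, and so it is Lipschitz. Its graph has area at most
\begin{equation}\label{chords}
\sum_{j=0}^2\int_0^{r_j}\ell_j(t)\,dt+4(P+1)^2.
\end{equation}

\emph{The total length of the chords.} Put $\psi_j(y)=\min\{d(y,y_j),r_j\}$. The three open balls $U_j$ with centres $y_j$ and radii $r_j$ are disjoint. Each $\psi_j$ is $1$-Lipschitz and is constant outside $U_j$. Following the segment from $y$ to $y'$ therefore gives
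\begin{equation}\label{tripod}
\sum_{j=0}^2|\psi_j(y)-\psi_j(y')|\le d(y,y').
\end{equation}
The side opposite $y_j$ misses $U_j$, since it is covered by the closures of the other two balls. So for $0<t<r_j$, the chord $[a_t,b_t]$ cuts off exactly the arc $\{\psi_j\circ f<t\}$ of $\partial\Delta$. Apart from endpoint values, a geodesic $\gamma$ thus crosses this chord exactly when $t$ lies between $\psi_j(f(x_\gamma))$ and $\psi_j(f(x'_\gamma))$. By Crofton's formula and Fubini's theorem,
\[
\int_0^{r_j}\ell_j(t)\,dt=\int_{G_\Delta}\bigl|\psi_j(f(x_\gamma))-\psi_j(f(x'_\gamma))\bigr|\,d\lambda_\sigma(\gamma).
\]
Sum over $j$, apply \eqref{tripod}, and substitute in \eqref{chords}.
\end{proof}

\subsection*{Step 3: summation}
There are $Nn$ orbits of triangles under $H$. Apply Lemma \ref{fill} to one triangle $\Delta$ in each orbit, and extend equivariantly. Crofton's formula gives $\lambda_\sigma(G_\Delta)\le P$. So Lemma \ref{edges} yields
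\[
\area(H)\le\sum_\Delta\int_{G_\Delta}D(x_\gamma,x'_\gamma)\,d\lambda_\sigma(\gamma)+Nn\bigl(cP+4(P+1)^2\bigr).
\]
By definition, $D(x_\gamma,x'_\gamma)$ is the $\lambda_\rho$-measure of those $\eta$ for which $\eta_X$ crosses $\gamma_X$ in $\Delta$, with crossings on $\partial\Delta$ given weight $\frac12$. Almost every $\gamma_X$ misses the vertices, and each edge belongs to two triangles. The sum therefore counts almost every $H$-orbit of crossing pairs with total weight $1$, so it equals $I(H)$. This proves Proposition \ref{estimate}. \qed

\section{Proof of Theorem \ref{main}}

\subsection*{Negative curvature}
Let $k-1=n(g-1)$. By Lemma \ref{graphs} and Proposition \ref{estimate}, it suffices to count the conjugacy classes of graph subgroups of degree $n$ with $I(H)\le A$.

The two projections of such a class determine covers $p_1,p_2\in\mathcal C_n$. Fix these covers $p_j:S_j\to\Sigma$, and subgroups $\Gamma_j$ representing them. Let $M$ be the set of graphs of orientation-preserving isomorphisms $\Gamma_1\to\Gamma_2$, modulo conjugation by $\Gamma_1\times\Gamma_2$. By the Dehn--Nielsen--Baer theorem, $M$ is the set of isotopy classes of orientation-preserving diffeomorphisms $S_1\to S_2$. Choosing one of them identifies $M$ with $\Map(S_1)$. Hence \eqref{RS} and \eqref{Ii} give
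\begin{equation}\label{M}
\#\{H\in M:I(H)\le A\}\sim\frac{B(p_1^*\sigma)B(p_2^*\rho)}{b_k}\,A^{6n(g-1)}.
\end{equation}
An element of $\Gamma\times\Gamma$ that conjugates one such graph to another normalizes $\Gamma_1\times\Gamma_2$. Since $\Deck p_j=N_\Gamma(\Gamma_j)/\Gamma_j$, the classes we want to count are the orbits of $\Deck p_1\times\Deck p_2$ on $M$.

The orbits that are not free are negligible. Indeed, if $H\in M$ has nontrivial stabilizer, then its normalizer $H^+$ in $\Gamma\times\Gamma$ is strictly larger than $H$. If $(1,a)\in H^+$, then $a$ centralizes the finite-index subgroup $\Gamma_2$, so $a=1$. The same applies to $(a,1)$. Thus both projections of $H^+$ are injective, and $H^+$ is a graph subgroup of degree less than $n$. It induces the same identification of $\partial X$ with $\partial Y$ as $H$ does, so
\[
I(H^+)=I(H)/[H^+:H]\le I(H).
\]
By \eqref{M} in the smaller degrees, there are $O(A^{6(n-1)(g-1)})$ conjugacy classes of such $H^+$ with $I(H^+)\le A$. Each $H^+$ is a surface group of genus less than $k$, so it has boundedly many subgroups of index at most $n$. Hence only $o(A^{6k-6})$ orbits with $I\le A$ are not free.

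We may therefore divide \eqref{M} by $|\Deck p_1|\,|\Deck p_2|$. Summing over $p_1,p_2$ gives the formula of Theorem \ref{main}.

\subsection*{Nonpositive curvature}
Suppose now that $\sigma$ and $\rho$ are only nonpositively curved. Let $e^{2w}\sigma$ be the hyperbolic metric conformal to $\sigma$, and put $\sigma_\varepsilon=e^{2\varepsilon w}\sigma$ for $0<\varepsilon\le1$. The curvatures $\kappa_\varepsilon$ of $\sigma_\varepsilon$ and $\kappa$ of $\sigma$ satisfy
\[
e^{2\varepsilon w}\kappa_\varepsilon=\kappa-\varepsilon\Delta_\sigma w=(1-\varepsilon)\kappa-\varepsilon e^{2w}<0.
\]
Define $\rho_\varepsilon$ in the same way. These metrics are $q_\varepsilon$-bi-Lipschitz to $\sigma$ and $\rho$, where $q_\varepsilon\to1$ as $\varepsilon\to0$.

Let $Z(A)$ and $Z_\varepsilon(A)$ be the counting functions of Theorem \ref{main} for $\sigma\oplus\rho$ and $\sigma_\varepsilon\oplus\rho_\varepsilon$. Areas change by a factor of at most $q_\varepsilon^2$, so
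\[
Z_\varepsilon(q_\varepsilon^{-2}A)\le Z(A)\le Z_\varepsilon(q_\varepsilon^{2}A).
\]
On each cover, lengths of closed curves change by a factor of at most $q_\varepsilon$. By density of weighted simple curves, so do lengths of measured laminations. The Thurston measure is homogeneous, so $B(p^*\sigma_\varepsilon)\to B(p^*\sigma)$ and $B(p^*\rho_\varepsilon)\to B(p^*\rho)$ for every $p\in\mathcal C_n$. Divide the last display by $A^{6k-6}$, let $A\to\infty$, and then let $\varepsilon\to0$. This proves Theorem \ref{main}. \qed

\end{document}
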